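# Exact Laws for the Hall Voltage of Interacting Flux Ladders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations and mean-field theory indicate that the Hall voltage of a flux ladder hardly depends on interactions or geometry, and that it crosses zero in every vortex-lattice phase. We turn the first observation into exact statements and correct the second. A force balance, valid for any number of legs, interaction and state, expresses the entire deviation from $\nu V_\mathrm{H}=-2\tan(\chi/2)$ through equal-time local correlators. We prove this law for the quantum Bose-Hubbard ladder at high and low filling, with errors uniform in the length. We also solve the strong-rung limit at arbitrary interaction strength and find a sign reversal at $U=3t_y$. In mean-field theory at weak rung coupling, vortex lattices of period five or more generically have no zero crossing while they are the ground state.

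---

Artificial gauge fields have made the Hall effect accessible to ultracold atoms in few-leg ladders [1]. Both the transverse polarization [2] and the Hall voltage $V_\mathrm{H}$ [3] have now been measured with strongly interacting fermions.

Building on the reactive Hall response of Ref. [4], Buser, Greschner, Schollwöck and Giamarchi [5] introduced quench protocols for $V_\mathrm{H}$ at finite flux $\chi$. For the Meissner phase of two bosonic legs at filling $\nu$, their classical weak-coupling theory gives

$$\nu V_\mathrm{H}=-2\tan(\chi/2).\tag{1}$$

Their simulations found nearly the same curve for a range of interactions, fillings and numbers of legs $M$. They also reported a zero crossing at the center of each vortex-lattice phase VL$_{p/q}$.

Analytical results for the quantum problem cover particular limits. At weak flux, SU($M$)-symmetric single-band states have Hall coefficient $-1/\nu$ [6]. For weakly coupled legs, bosonization relates this coefficient to the density dependence of the stiffness [7,8]. At finite flux, Eq. (1) was derived for $M=2,3$ to leading order in the leg hopping, assuming a single-band metal [3]. Free fermions have been treated for general $M$ [9]. We are not aware of an exact expression, or an error bound, for the deviation from Eq. (1) in an interacting ladder at finite flux.

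In this Letter we provide both, solve a regime in which Eq. (1) fails, and locate the zero crossings. The derivations are given in the Supplemental Material.

*Hall voltage.—* We consider $N=\nu ML$ bosons or fermions on $L$ rungs,

$$H=-t_x\sum_{r,m}\big(e^{i\Theta_m}a^\dagger_{r,m}a_{r+1,m}+\text{h.c.}\big)-t_y\sum_{r,m}\big(a^\dagger_{r,m}a_{r,m+1}+\text{h.c.}\big)+H_\mathrm{int}+\mu P_y.\tag{2}$$

Here $y_m=m-(M-1)/2$, $P_y=\sum y_mn_{r,m}$ and $\Theta_m=\varphi+\chi y_m$, with $|\chi|<\pi$. On-site interactions are $H_\mathrm{int}=\frac U2\sum n_{r,m}(n_{r,m}-1)$. A constant $\varphi$ describes a flux through a ring. A tilt $\mu_x$ is gauge equivalent to $\varphi(\tau)=-\mu_x\tau$.

With $J=\partial_\varphi H$, the current and polarization are $j_x=\langle J\rangle/(ML)$ and $p_y=\langle P_y\rangle/(ML)$. An overbar denotes the average over a time window of length $T$, and

$$V_\mathrm{H}=\bar\mu/\bar j_x\quad\text{at}\quad\bar p_y=0.\tag{3}$$

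We write $V^\mathrm{e}_\mathrm{H}$ if $\mu$ is instead tuned to equalize the mean populations $N_0$ and $N_{M-1}$ of the edge legs. The two definitions coincide for $M=2,3$.

*Force balance.—* Let $\hat o$ be the second quantization of a one-body operator $o$. Define the velocity $v$ by $J=\hat v$, the transverse shift $S=\sum|r,m+1\rangle\langle r,m|$, and

$$\lambda=S+S^\dagger,\qquad f=\mu+2\tan(\chi/2)\,v .$$

The total rung current is proportional to $G=i(\hat S^\dagger-\hat S)$. In every state, for open or periodic legs and any drive,

$$\frac{d\langle G\rangle}{d\tau}=\frac12\big\langle\widehat{\{f,\lambda\}}\big\rangle+2t_y\langle N_{M-1}-N_0\rangle+\langle\Gamma\rangle,\qquad\Gamma=i[H_\mathrm{int},G].\tag{4}$$

The three terms are the electric and Lorentz force, the force from the edges, and the interaction force. The last one vanishes if $H_\mathrm{int}$ depends only on rung occupations. This covers SU($M$)-symmetric density interactions of any strength and range, as well as traps and disorder that are uniform across each rung. For on-site interactions,

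$$\Gamma=U\sum_{r,m}\big[a^\dagger_{r,m}(n_{r,m+1}-n_{r,m})a_{r,m+1}+\text{h.c.}\big].$$

Let $\langle\!\langle o\rangle\!\rangle=\overline{\langle\hat o\rangle}/N$, with symmetrized covariance $\mathrm{Cov}$ and standard deviation $\sigma$. Suppose that the edges are balanced and that $\langle G\rangle$ is the same at both ends of the window, as in any stationary state. Then

$$\nu\bar\mu+2\tan(\chi/2)\,\bar j_x=-\frac{\nu}{\langle\!\langle\lambda\rangle\!\rangle}\Big[\mathrm{Cov}(f,\lambda)+\overline{\langle\Gamma\rangle}/N\Big].\tag{5}$$

For a general window, a term of modulus at most $4/T$ is added inside the bracket. When $\Gamma=0$ and $\mu$ is constant, Eq. (5) gives

$$\big|\nu V^\mathrm{e}_\mathrm{H}+2\tan(\chi/2)\big|\le2|\tan(\chi/2)|\,\frac{\sigma_v\,\sigma_\lambda}{|\langle\!\langle v\rangle\!\rangle\langle\!\langle\lambda\rangle\!\rangle|}.\tag{6}$$

These relations involve no small parameter and hold in every phase. The condensate of Ref. [5] and the single-band limit of Ref. [3] are both instances of $\sigma_\lambda=\langle\Gamma\rangle=0$. Related commutators enter the weak-field formulas of Refs. [6,10,11].

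*Robustness.—* We next prove Eq. (1) for the quantum model at arbitrary $t_y/t_x$. Take two bosonic legs on a ring, with on-site $U>0$ and no occupation cutoff, in the Meissner range

$$t_y\cos(\chi/2)>2t_x\sin^2(\chi/2).$$

Start from a ground state and apply the ramp of Ref. [5], $\varphi=-\mu_x\tau$ and $\mu=\mu_y\tau$, in linear response. Then

$$\big|\nu V_\mathrm{H}+2\tan(\chi/2)\big|\le C\sqrt\delta,\qquad\delta=\frac U{t_x}\min(\nu,1),\tag{7}$$

whenever $\delta<1/C$. The constant depends on $\chi$, $t_y/t_x$, the time window, and an upper bound on $U(1+\nu)/t_x$. It is independent of $L$ and $\nu$.

No condensate is assumed, so the bound survives the thermodynamic limit. Equation (1) becomes exact at high filling with $U\nu$ fixed. It also becomes exact at low filling for any fixed $U$, where the gas fermionizes and the classical description does not apply.

*Strong interactions.—* At strong rung coupling we can control arbitrarily long times and finite currents. We cap the bosonic occupation of a rung at any fixed value. Up to a chemical potential and a constant, we write $H=\sum_rh_r+V$. The part $V$ contains the leg hopping, $\mu P_y$, and optional finite-range density interactions $W$ of strength $O(t_x)$. Both $h$ and the terms of $W$ are real and symmetric under reflection of the legs. We make three assumptions.

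(a) The rung Hamiltonian $h\ge0$ has a gap $\Delta$ above its kernel. The kernel contains one state $\Omega_n$ for each particle number $n$ in an interval that contains $M\nu$. The rung polarization $P$ does not connect degenerate eigenstates of $h$.

(b) Either the kernel has two states, or $h$ is the bosonic rung hopping plus a function of $n$.

(c) The initial state is a ground state or a Gibbs state at temperature $O(t_x)$. The size of $\mu/t_x$ and the total variations in time of $\varphi$ and $\mu/t_x$ are bounded.

Let $\Omega_n(\mu)$ be the perturbed eigenstates of $h+\mu P$, with susceptibilities $\kappa_n=-\partial_\mu\langle P\rangle$. Let $M\kappa$ be the linear interpolation of $\kappa_n$ at $n=M\nu$. For the lowest $n$ in the kernel, set $w_m(\mu)=\langle\Omega_{n+1}(\mu)|a_m^\dagger|\Omega_n(\mu)\rangle^2$ and

$$F_0=\sum_mw_m(0)\cos(\chi y_m),\qquad F_1=\sum_mw_m'(0)\sin(\chi y_m).\tag{8}$$

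With $\epsilon=t_x/\Delta\le1$, we prove

$$\big|F_0\,(\bar p_y+\kappa\bar\mu)-F_1\bar j_x\big|\le C\epsilon\Big(\epsilon+\frac{\sqrt\epsilon}{t_xT}\Big).\tag{9}$$

The constant depends on $h/\Delta$ and on the assumed bounds, but not on $L$, $\chi$ or the window. The terms on the left are individually of order $\epsilon$. Hence $V_\mathrm{H}\to F_1/(\kappa F_0)$ as $\epsilon\to0$, provided that $F_0\neq0$ and that $\bar j_x/t_x$ and $t_xT$ stay away from zero. This has three consequences.

(i) For two bosonic legs and $\nu<1/2$, Eq. (1) holds for every $U>0$.

(ii) For $1/2<\nu<1$ the flux dependence survives, but the prefactor changes:

$$V_\mathrm{H}=-2\tan\frac\chi2\;\frac{2x-1}{1-\nu+2(2\nu-1)\dfrac{x^3}{1+x^2}},\qquad x=\sqrt{1+\frac{U^2}{16t_y^2}}-\frac U{4t_y}.\tag{10}$$

This interpolates between Eq. (1) and the hard-core value $+2\tan(\chi/2)/(1-\nu)$. The sign reverses at **$U=3t_y$**, independently of flux and filling. A reversal at strong repulsion was seen numerically at weak flux in Ref. [6].

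(iii) Let the strong part of the interaction be SU($M$) symmetric, with $M\nu\le1$ for fermions. Then $\nu V_\mathrm{H}$ takes its one-particle value, which departs from a pure tangent for $M=4$, as found for the free-fermion polarization [9]. The edge voltage, however, obeys $\nu V^\mathrm{e}_\mathrm{H}=-2\tan(\chi/2)$ for **every** $M$.

*Zero crossings.—* We treat the vortex lattices in the classical two-leg theory used in Ref. [5], without constraining the rung density to be uniform. Fix $U>0$ and a reduced fraction $p/q<1/2$, so that $q\ge3$. We expand in $t_y/t_x$ and define

$$Q=\frac{2\pi p}q,\qquad\omega=4t_x\sin^2\frac Q2,\qquad\xi=\frac\omega{\omega+2U\nu},\qquad B=\frac{2t_y^2\sin Q}{\omega^2}.$$

Along the VL$_{p/q}$ branch, stable or not, $V_\mathrm{H}$ has exactly one zero near $Q$, at

$$\chi_{p/q}=Q+B\,\xi(2-\xi)+O(t_y^3).\tag{11}$$

Its slope there is $-\nu^{-1}[1+\gamma_{p/q}(t_y/t_x)^2+O(t_y^3)]$, with

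$$\gamma_{p/q}=\frac{1+2\xi^2-\xi^3+\xi(3+3\xi-2\xi^2)\cot^2(Q/2)}{8\sin^2(Q/2)}.\tag{12}$$

At $U\nu=1.6t_x$ this gives $\gamma_{1/3}\approx0.33$. The value $0.51$ in Ref. [5] was obtained numerically with a uniform rung density and is not directly comparable.

The zero need not lie inside the phase. For $q\ge5$, the branch can be the ground state near $Q$ only if

$$\chi=Q+B\,(1-\xi+\xi^2)+O(t_y^{5/2}).\tag{13}$$

Throughout this window,

$$\nu V_\mathrm{H}=-B\,(1-\xi)(1-2\xi)+O(t_y^{5/2}).\tag{14}$$

Unless $U\nu=2t_x\sin^2(Q/2)$, the phase therefore has **no zero crossing** at small $t_y/t_x$. This does not conflict with the crossings simulated for $q=2,3$ [5].

Bosonization gives $V_\mathrm{H}\propto\chi-Q$ in the vortex phase [7,8], which is the limit $\xi\to0$ of our result. The terms in $\xi$ are of the same order in $t_y$, and they reverse the sign when $U\nu<2t_x\sin^2(Q/2)$.

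*Summary.—* The deviation from the tangent law is exactly a covariance plus an interaction force. We bounded the deviation uniformly in the system size at high and low filling, and computed $V_\mathrm{H}$ at any $U$ for strong rung coupling. The reversal at $U=3t_y$ and the $M$-independent edge voltage can be tested with the protocols of Refs. [3,5].

The constants in Eqs. (7) and (9) are not optimized. These bounds do not certify a numerical accuracy at the intermediate couplings simulated in Ref. [5], although Eq. (5) remains exact there. Equations (11)–(14) are results of the classical theory and omit quantum fluctuations.

---

# Supplemental Material

## Force balance

Let $D=\sum_r|r\rangle\langle r+1|$. On leg $m$, the hopping and the velocity are

$$\varepsilon_m=-t_xe^{i\Theta_m}D+\text{h.c.},\qquad v_m=-it_xe^{i\Theta_m}D+\text{h.c.}$$

The identity $e^{i\Theta_{m+1}}-e^{i\Theta_m}=i\tan(\chi/2)(e^{i\Theta_{m+1}}+e^{i\Theta_m})$ gives

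$$\varepsilon_{m+1}-\varepsilon_m=\tan(\chi/2)\,(v_m+v_{m+1}).$$

For $g=i(S^\dagger-S)$ it follows that

$$i[\varepsilon,g]=\sum_m(\varepsilon_{m+1}-\varepsilon_m)\big(|m+1\rangle\langle m|+\text{h.c.}\big)=\tan(\chi/2)\{v,\lambda\}.$$

The relations $[y,S]=S$ and $[S,S^\dagger]=|M-1\rangle\langle M-1|-|0\rangle\langle0|$ give the remaining commutators,

$$i[\mu y,g]=\mu\lambda,\qquad i[-t_y\lambda,g]=2t_y[S,S^\dagger].$$

Second quantization preserves commutators, which proves Eq. (4). The on-site form of $\Gamma$ follows from $[H_\mathrm{int},a_i^\dagger a_j]=Ua_i^\dagger(n_i-n_j)a_j$ for $i\ne j$.

Averaging Eq. (4) and using $\langle\!\langle f\rangle\!\rangle=\bar\mu+2\tan(\chi/2)\bar j_x/\nu$ gives Eq. (5). The endpoint term is at most $4/T$ because $\|g\|\le2$. Equation (6) is the Cauchy-Schwarz inequality for the positive functional $\langle\!\langle\cdot\rangle\!\rangle$.

## Linear ramp at high and low filling

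We set $t_x=1$, $s=\sin(\chi/2)$ and $c=\cos(\chi/2)$. The indices $i,j,l$ label sites. The constant $C$ may change from line to line, with the dependence stated below Eq. (7).

### Ground-state estimates

The one-body Hamiltonian is $-2(c\cos k-s\sigma_z\sin k)-t_y\sigma_x$. Its lower band is $-2c\cos k-(t_y^2+4s^2\sin^2k)^{1/2}$. This exceeds its value at $k=0$ by at least $\eta(1-\cos k)$, where $\eta=2c-4s^2/t_y>0$.

Let $K\ge0$ be the kinetic energy measured from the band bottom. The trial state with all particles at $k=0$ gives

$$K+\frac U2\sum_i\langle n_i(n_i-1)\rangle\le\frac U2N\nu .$$

Since $\sum n_i(n_i-1)=\sum(n_i-\nu)^2+N\nu-N$, we obtain

$$K\le\frac{N\delta}2,\qquad\sum_i\langle n_i(n_i-1)\rangle\le N\nu,\qquad\sum_i\langle(n_i-\nu)^2\rangle\le N.\tag{S1}$$

The mean of $1-\cos k$ per particle is therefore $O(\delta)$, and that of $\sigma_z\sin k$ is $O(\sqrt\delta)$. Using these and the bound on $K$,

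$$\langle\hat\sigma_x\rangle=N[1-O(\sqrt\delta)],\qquad\langle\partial_\varphi^2H\rangle=2N[c+O(\sqrt\delta)].\tag{S2}$$

### A small sum rule

Write the perturbation as $\varphi J+\mu P_y=\varphi R+\mu'P_y$, with $\mu'=\mu+4s\varphi$ and

$$R=\hat\varrho,\qquad\varrho=2[c\sin k-s\sigma_z(1-\cos k)].$$

Then $[R,P_y]=0$ and $\varrho^2\le C(1-\cos k)$. Define $m_O=\langle[O,[H,O]]\rangle$. We claim that

$$m_R\le CN\delta.\tag{S3}$$

The one-body part of the double commutator is $16s^2t_y(1-\cos k)^2\sigma_x$, which obeys this bound.

For the interaction, let $b_i=[a_i,R]$ and $d_i=[b_i,R]$. These are finite-range linear combinations of annihilation operators, and $\sum_i\langle b_i^\dagger b_i+d_i^\dagger d_i\rangle\le CN\delta$. Expanding $e^{i\theta R}a_ie^{-i\theta R}=a_i-i\theta b_i-\theta^2d_i/2+\dots$ gives

$$[R,[H_\mathrm{int},R]]=U\sum_i\Big\{4b_i^\dagger n_ib_i-\big[a_i^{\dagger2}(b_i^2+a_id_i)+\text{h.c.}\big]\Big\}.\tag{S4}$$

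It suffices to bound each sum by $CN\min(\nu,1)$.

Let $\ell=\lceil2\nu\rceil$ and $\zeta_j=\max(n_j-\ell,0)$. The product $n_j\zeta_j$ is bounded by both $n_j(n_j-1)$ and $2(n_j-\nu)^2$. Hence $\sum_j\langle n_j\zeta_j\rangle\le N\min(\nu,2)$ by Eq. (S1).

We now use three operator inequalities:

$$n_j\le\ell+\zeta_j,\qquad b_i^\dagger\zeta_jb_i\le C\sum_{l\text{ near }i}n_l\zeta_j,\qquad n_l\zeta_j\le n_l\zeta_l+n_j\zeta_j .$$

Because $\ell U$ is bounded, they give

$$\sum_i\sum_{j\text{ near }i}\langle b_i^\dagger n_jb_i\rangle\le CN[\ell\delta+\min(\nu,2)]\le CN\min(\nu,1).\tag{S5}$$

The same holds with $d_i$ in place of $b_i$. This controls the first term of Eq. (S4).

For $\nu\le1$, the other terms are bounded by the Cauchy-Schwarz inequality, using Eqs. (S1) and (S5) and $b_i^{\dagger2}b_i^2\le C\sum_{j\text{ near }i}b_i^\dagger n_jb_i$.

For $\nu>1$, drop the site index and write

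$$a^{\dagger2}b^2=(a^\dagger b)^2-[b,a^\dagger]\,a^\dagger b,\qquad a^{\dagger2}ad=(\nu-1)a^\dagger d+(n-\nu)a^\dagger d .$$

After summation over sites, each of the four terms is $O(N)$:

- For the first, $|\langle(a^\dagger b)^2\rangle|^2\le\langle b^\dagger nb+Cn\rangle\langle b^\dagger(n+1)b\rangle$, and Eq. (S5) applies.
- The second is the second quantization of a bounded one-body operator.
- The third equals $(\nu-1)\langle\widehat{\varrho^2}\rangle\le C\nu N\delta\le CN$.
- For the fourth, $|\langle(n-\nu)a^\dagger d\rangle|^2\le\langle(n-\nu)^2\rangle\langle d^\dagger(n+1)d\rangle$, and Eqs. (S1) and (S5) apply.

This proves Eq. (S3).

### Response to the ramp

We use moment inequalities of the standard type [12]. Let $\omega_n\ge0$ be the excitation energies, so that $m_O=2\sum_n\omega_n|O_{0n}|^2$.

For $O,X\in\{R,P_y\}$, the Kubo kernel $\langle i[O(\tau),X]\rangle$ vanishes at $\tau=0$. By the spectral representation and Cauchy-Schwarz, its time derivative is at most $\sqrt{m_Om_X}$ in modulus. A linear ramp $x(\tau)X$ therefore changes $\langle O\rangle$ by at most

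$$\tau^2|x(\tau)|\sqrt{m_Om_X}.\tag{S6}$$

We also need a lower bound on the response of $P_y$ to $\mu'$. This response is

$$-\mu'(\tau)\,\tau^2\sum_n2\omega_n|(P_y)_{0n}|^2\,\frac{\omega_n\tau-\sin\omega_n\tau}{(\omega_n\tau)^3}.$$

We have $(z-\sin z)/z^3\ge1/(12+2z^2)$ and $i[H,P_y]=-t_yG$. Jensen's inequality then bounds the sum from below by

$$\frac{m_P}{12+2\tau^2t_y^2\,m_G/m_P}.$$

By Eq. (S2), $m_P=t_y\langle\hat\sigma_x\rangle$ lies between $t_yN/2$ and $t_yN$ for small $\delta$. Also $m_G\le C(N+U\sum\langle n_i^2\rangle)\le CN$. The response to $\mu'$ thus has a fixed sign and modulus at least $N\tau^2|\mu'|/C$.

By Eqs. (S3) and (S6), the response of $P_y$ to $\varphi$ is at most $CN\tau^2\sqrt\delta\,|\varphi|$. The condition $\bar p_y=0$ therefore fixes $\mu_y$ uniquely and forces $|\mu'|\le C\sqrt\delta\,|\varphi|$.

Finally, the induced current is the sum of $\varphi\langle\partial_\varphi^2H\rangle$ and the change of $\langle R+4sP_y\rangle$. At every time in the window,

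$$j_x=2\nu\varphi\,[c+O(\sqrt\delta)],\qquad\mu=-4\varphi\,[s+O(\sqrt\delta)].$$

This proves Eq. (7). It also covers the definition of Ref. [5], which averages the ratio $\mu/j_x$.

## Strong rung coupling

Let $\Pi_r$ project on the kernel of $h_r$. The argument is a local version of the Schrieffer-Wolff method [13], applied to time averages.

### Projection of local observables

A product of states $\Omega_n$ with $N$ particles has $\sum h_r=0$, and $\|V\|\le Ct_xL$. By the variational principle, the initial energy is at most $Ct_xL$. For a Gibbs state we also use that the entropy is at most $CL$. The work done by the drive, $\int(\dot\varphi\langle J\rangle+\dot\mu\langle P_y\rangle)d\tau$, obeys the same bound by (c). Hence, at all times,

$$\sum_r\langle1-\Pi_r\rangle\le\Delta^{-1}\sum_r\langle h_r\rangle\le C\epsilon L.\tag{S7}$$

Let $O(\tau)$ be Hermitian and number conserving, and act on a bounded set $Z$ of adjacent rungs. Suppose that its norm and its total variation in time are at most $o$. Put $\Pi=\prod_{r\in Z}\Pi_r$ and $\Pi^\perp=1-\Pi$. With $h_Z=\sum_{r\in Z}h_r$, define

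$$Y=i\,\Pi O\,h_Z^{-1}\Pi^\perp+\text{h.c.}$$

Then $\|Y\|\le o/\Delta$ and $i[h_Z,Y]=\Pi O\Pi^\perp+\text{h.c.}$ Therefore

$$\langle\Pi O\Pi^\perp+\text{h.c.}\rangle=\frac{d\langle Y\rangle}{d\tau}-\langle i[V,Y]\rangle-\langle\partial_\tau Y\rangle .$$

Only a bounded number of terms of $V$ overlap $Z$. The time average of the right side is thus at most $Co[\epsilon+1/(\Delta T)]$. The block $\Pi^\perp O\Pi^\perp$ is controlled by Eq. (S7). Summing over $O(L)$ such terms along the ladder gives

$$\Big|\sum_Z\overline{\langle O-\Pi O\Pi\rangle}\Big|\le CLo\Big(\epsilon+\frac\epsilon{t_xT}\Big).\tag{S8}$$

### Equation of motion

In the eigenbasis of $h$, define $A_{ab}=P_{ab}/[i(E_a-E_b)]$ for $E_a\ne E_b$, and $A_{ab}=0$ otherwise. By (a), $i[h,A]=P$. Moreover, $\|A\|\le C/\Delta$, $\Pi A\Pi=0$, and $A$ is odd under reflection. First-order perturbation theory reads $\Omega_n(\mu)=(1-i\mu A)\Omega_n+O(\mu^2)$.

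With $\mathcal A=\sum_rA_r$ and leg hopping $H_x$, we have exactly

$$\frac{d\langle\mathcal A\rangle}{d\tau}=\langle P_y\rangle+\mu\langle i[P_y,\mathcal A]\rangle+\langle i[H_x,\mathcal A]\rangle+\langle i[W,\mathcal A]\rangle.\tag{S9}$$

Since $\Pi A\Pi=0$, Eq. (S7) and Cauchy-Schwarz give $|\langle\mathcal A\rangle|\le CL\sqrt\epsilon/\Delta$. The left side therefore averages to $O(L\epsilon^{3/2}/(t_xT))$.

The last three terms consist of local operators with $o=O(\epsilon)$. We replace them by their projections, using Eq. (S8).

*Bias term.* We have $\langle\Omega_n|i[P,A]|\Omega_n\rangle=2\sum_b|\langle b|P|\Omega_n\rangle|^2/E_b=\kappa_n$. By (b), $\kappa_n$ is affine in $n$ on the kernel. Particle conservation and Eq. (S7) then give $ML\kappa\mu+O(L\epsilon^2)$.

*Interaction term.* Each local term conserves all rung occupations and is odd under reflection. The projected states are labeled by their occupations and have definite parity. The projection therefore vanishes.

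*Hopping term.* By (b), $\langle\Omega_{n+1}(\mu)|a_m^\dagger|\Omega_n(\mu)\rangle=z_nu_m(\mu)$, with real $u_m$, $u_m^2=w_m$, and $z_n$ independent of $\mu$ and $m$. Let $\mathcal B^\dagger=\sum_nz_n|\Omega_{n+1}\rangle\langle\Omega_n|$. Then

$$\Pi a_m^\dagger\Pi=u_m\mathcal B^\dagger,\qquad\Pi\,i[A,a_m^\dagger]\,\Pi=u_m'\mathcal B^\dagger .$$

By reflection symmetry, $w_m(0)$ is even in $y_m$ and $w_m'(0)$ is odd. Projected bond by bond, $J$ becomes $F_0\mathcal J$ and $i[H_x,\mathcal A]$ becomes $-F_1\mathcal J$, with the same operator

$$\mathcal J=-it_xe^{i\varphi}\sum_r\mathcal B_r^\dagger\mathcal B_{r+1}+\text{h.c.}$$

Up to an error of the size stated in Eq. (9), Eq. (S9) therefore gives

$$\bar p_y+\kappa\bar\mu=F_1\overline{\langle\mathcal J\rangle}/(ML).$$

Applying Eq. (S8) to $J$ gives

$$\bar j_x=F_0\overline{\langle\mathcal J\rangle}/(ML)+O(t_x\epsilon+\epsilon/T).$$

Since $F_1=O(1/\Delta)$, eliminating $\mathcal J$ proves Eq. (9).

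### Two bosonic legs

At fixed $n$, the rung Hamiltonian is tridiagonal with nonzero off-diagonal entries. Its spectrum is simple and its eigenstates have definite parity, so the condition on $P$ in (a) holds.

The lowest energies are $E_0=0$, $E_1=-t_y$ and $E_2=-2t_y+I$, where

$$I=2t_y+\frac U2-\sqrt{\frac{U^2}4+4t_y^2}\in\Big(0,\frac U2\Big).$$

For $n\ge3$, minimizing hopping and interaction separately gives

$$E_n\ge-nt_y+U\lfloor(n-1)^2/4\rfloor>-nt_y+(n-1)I .$$

A chemical potential can thus select either $\{\Omega_0,\Omega_1\}$ or $\{\Omega_1,\Omega_2\}$ as the kernel.

Let $\pm$ label the legs $y=\pm1/2$. To first order in $\mu$,

$$\Omega_1=\sum_\pm\frac1{\sqrt2}\Big(1\mp\frac\mu{4t_y}\Big)|\pm\rangle,\qquad\Omega_2=\frac1{\sqrt{1+x^2}}\Big[|{+-}\rangle+\sum_\pm\frac x{\sqrt2}\Big(1\mp\frac{\mu x}{2t_y}\Big)|{\pm\pm}\rangle\Big],$$

where $x=2t_y/(U-E_2)$ is the quantity in Eq. (10). These states give

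$$\kappa_0=0,\qquad\kappa_1=\frac1{4t_y},\qquad\kappa_2=\frac{x^3}{(1+x^2)t_y}.$$

For two legs, $F_1/F_0=2\tan(\chi/2)\,u_+'/u_+$.

For $\nu<1/2$, we have $u_+'/u_+=-1/(4t_y)$ and $\kappa=\nu/(4t_y)$. This is Eq. (1).

For $1/2<\nu<1$,

$$u_+\propto x\Big(1-\frac{\mu x}{2t_y}\Big)\Big(1-\frac\mu{4t_y}\Big)+1+\frac\mu{4t_y},\qquad\frac{u_+'}{u_+}=-\frac{2x-1}{4t_y}.$$

Together with $2\kappa=(2-2\nu)\kappa_1+(2\nu-1)\kappa_2$, this gives Eq. (10).

### Any number of legs

In case (iii), all particles in $\Omega_n$ occupy the top eigenvector of $\lambda$, with eigenvalue $\lambda_1=2\cos[\pi/(M+1)]$. The spectrum of $\lambda$ is simple, so $i[h,A]=P$ has a one-body solution, and the condition on $P$ in (a) holds. The quantities $F_1/F_0$ and $\kappa/\nu$ are those of a single particle.

For the edge voltage, apply Eq. (S8) directly to Eq. (4), with $o=O(t_x)$. The operators $\frac12\widehat{\{f,\lambda\}}$ and $\lambda_1\hat f$ have the same local projections. The projections of $G$ and of $\Gamma=i[W,G]$ vanish by parity. With balanced edges and fixed $\chi$,

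$$\big|\nu\bar\mu+2\tan(\chi/2)\,\bar j_x\big|\le Ct_x\Big(\epsilon+\frac{\sqrt\epsilon}{t_xT}\Big),$$

which proves (iii).

## Weak-coupling approach

### Energy of a vortex lattice

We replace $a_{r,m}$ by a complex amplitude and parametrize the VL$_{p/q}$ branch as

$$a_{r,m}=e^{-iQy_mr}\sum_{l\bmod q}c_{l,m}e^{ilQr},\qquad|l|\le q/2 .$$

The mean leg densities are fixed at $n_{1,0}=\nu(1\pm\rho)$. At $t_y=0$ only the modes $l=0$ are occupied. The link phases are then $\alpha_{1,0}=\varphi\pm\beta$, with $\beta=(\chi-Q)/2$.

On a leg with phase $\alpha$ and $u=Un$, the modes $\pm l$ have the quadratic energy

$$(\varepsilon_l+u)|c_l|^2+(\varepsilon_{-l}+u)|c_{-l}|^2+u(c_lc_{-l}+\text{c.c.}),\qquad\varepsilon_l=2t_x[\cos\alpha-\cos(\alpha+lQ)].$$

Here phases are measured from that of $c_0$, and a factor $1/2$ is understood for $l=q/2$. This form is positive for small $\alpha$. The implicit function theorem therefore gives a unique local minimum over the modes $l\ne0$, analytic in all parameters. Each power of $t_y$ transfers momentum $\pm Q$, so $c_l=O(t_y^{|l|})$.

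The relative phase $\vartheta$ of the two zero modes enters only at order $t_y^q$. The energy is even and $2\pi/q$-periodic in $\vartheta$. Thus $\vartheta=0$ and $\pi/q$ are always stationary, and we follow the branch at either value. All estimates below are uniform in $\vartheta$.

At second order, leg 0 acts as a source of strength $t_y\sqrt{n_0}$ for the mode $l=1$ of leg 1. Leg 1 likewise drives the mode $l=-1$ of leg 0. Minimizing the quadratic forms gives the energy per rung,

$$e=\sum_m\Big(-2t_xn_m\cos\alpha_m+\frac U2n_m^2\Big)-t_y^2\big[n_0\,\mathcal G(\beta+\varphi,Un_1)+n_1\,\mathcal G(\beta-\varphi,Un_0)\big]+O(t_y^3),\tag{S10}$$

$$\mathcal G(\alpha,u)=\frac{\omega\cos\alpha-\omega'\sin\alpha+u}{\omega^2\cos^2\alpha+2u\omega\cos\alpha-\omega'^2\sin^2\alpha},\qquad\omega'=2t_x\sin Q .$$

### Hall voltage along the branch

We have $\mu=-\partial_\rho e/\nu$ and $j_x=\partial_\varphi e/2$. Leg exchange combined with complex conjugation makes $e$ even under $(\varphi,\rho)\to(-\varphi,-\rho)$. In linear response at $\rho=0$,

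$$V_\mathrm{H}=-\frac2\nu\frac{\partial_\varphi\partial_\rho e}{\partial_\varphi^2e}=-\frac2\nu\,\frac{2t_x\sin\beta+t_y^2(\mathcal G_\alpha-u\,\mathcal G_{\alpha u})}{2t_x\cos\beta-t_y^2\,\mathcal G_{\alpha\alpha}}+O(t_y^3).\tag{S11}$$

Subscripts denote derivatives, taken at $\alpha=\beta$ and $u=U\nu$. At $\alpha=0$ we have $u\partial_u=-\xi(1-\xi)\partial_\xi$ and

$$\mathcal G_\alpha=-\frac{\omega'\xi}{\omega^2},\qquad\mathcal G_{\alpha\alpha}=\frac1\omega\Big[\frac{1+\xi^2}2+\xi(1+\xi)\cot^2\frac Q2\Big],\qquad\mathcal G_Q=-\frac{\omega'(1+\xi^2)}{2\omega^2}.$$

It follows that $\mathcal G_\alpha-u\mathcal G_{\alpha u}=-\omega'\xi(2-\xi)/\omega^2$. The implicit function theorem then gives the unique zero in Eq. (11). Differentiating Eq. (S11) there gives

$$\gamma_{p/q}=\frac{t_x}2\big(2\mathcal G_{\alpha\alpha}-u\,\mathcal G_{\alpha\alpha u}\big),$$

which is Eq. (12).

### Ground-state window

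Let $q\ge5$. We compare the branch with quasiperiodic states, as in the theory of commensurate locking [14].

Replace $Q$ by a nearby $Q'$ with $Q'/2\pi$ irrational. Keep only the modes $|l|\le2$ and set $\varphi=\rho=0$. Only monomials whose mode indices balance exactly contribute to the energy per rung. Its local minimum $e_s(Q')$ is analytic in $(Q',\chi,t_y)$, also across $Q'=Q$, and has the expansion (S10).

The periodic branch contains two further kinds of monomials:

- Those whose indices balance only modulo $q$ are $O(t_y^q)$.
- Those containing a mode $|l|\ge3$ are $O(t_y^6)$.

Its energy is therefore at least $e_s(Q)-Ct_y^5$. If it is the ground state, then by continuity

$$e_s(Q)-Ct_y^5\le e_s(Q')\qquad\text{for all }Q'\text{ near }Q .$$

Let $\Lambda$ bound $|\partial_Q^2e_s|$ in this neighborhood. The choice $Q'=Q-\partial_Qe_s/\Lambda$ lowers $e_s$ by at least $(\partial_Qe_s)^2/(2\Lambda)$. Hence $\partial_Qe_s=O(t_y^{5/2})$.

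At fixed $\chi$, Eq. (S10) gives

$$\partial_Qe_s=-2t_x\nu\sin\beta-2t_y^2\nu\big(\mathcal G_Q-\tfrac12\mathcal G_\alpha\big)+O(t_y^3).$$

Thus $\beta=O(t_y^2)$, and the derivatives of $\mathcal G$ may be taken at $\alpha=0$. There,

$$\mathcal G_Q-\tfrac12\mathcal G_\alpha=-\frac{\omega'(1-\xi+\xi^2)}{2\omega^2}.$$

This proves Eq. (13). Inserting it into Eq. (S11) gives Eq. (14).
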